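\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{rmk}[theorem]{Remarks}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\M{\mathsf{M}}
\def\U{\mathsf{O}}
\def\p{\mathsf{p}}
\def\B{\mathbb{B}(0,r)}
\def\id{{\rm id}}
\def\supp{{\rm supp}}
\def\ttl{\Theta^{\ast}_{\lambda,\mu}}
\def\tz{\Theta^{\ast}_{z}}

\begin{document}

\title[Parameter-Dependent Diffeomorphisms and Polynomials]{Characterizing Regularity by Parameter-Dependent Diffeomorphisms: A Proof by Reduction to Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Y.~Shao's theorem that a function of time and space on a manifold is $C^k$, or real analytic, exactly when its truncated translates have this regularity in the translation parameters. The assertion is obvious for polynomials, and the general case follows by passing to the limit. We also determine when the translation in time must be cut off in space.
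\end{abstract}
\maketitle

\section{\bf Introduction}

This paper concerns a criterion which reads off the regularity of a function on a manifold $\M$ from its behavior under localized translations. Y.~Shao \cite{Shao} formulates the criterion for the uniformly regular Riemannian manifolds of H.~Amann \cite{Ama13}. He uses it to obtain analyticity in time and space for the Ricci-DeTurck flow, the surface diffusion flow and the mean curvature flow.

The underlying method is associated with S.~Angenent \cite{Ang90}. Translation parameters are inserted into the solution of a parabolic equation, and the implicit function theorem shows that the result depends smoothly, or analytically, on them. J.~Escher, J.~Pr\"uss and G.~Simonett \cite{EPS03} localize the method in Euclidean space by multiplying the translation by a cut-off function. In this form it fits into a coordinate patch; see \cite{PSS,ShaoW,ShaoSim} for further applications.

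Let $I$ be an interval, and let $(t_0,\p)$ be an interior point of $I\times\M$. In a coordinate $x$ centered at $\p$, a \emph{family of truncated translations with center} $(t_0,\p)$ has the form
\begin{align}
\label{S1: family}
\Theta_{\lambda,\mu}(t,x)=\big(t+\xi(t)\eta(x)\lambda,\; x+\xi(t)\chi(x)\mu\big),\hspace{1em}\eta=\chi\ \text{ or }\ \eta=1.
\end{align}
Here $\xi$ and $\chi$ are cut-off functions around $t_0$ and $\p$; details are given in Section~3.1. We write $\ttl u:=u\circ\Theta_{\lambda,\mu}$. The following statement is \cite[Theorem~1.1]{Shao}, with the hypothesis of uniform regularity removed and the families made explicit.

\begin{theorem}
\label{S1: Theorem}
Let $\M$ be a $C^k$-manifold, where $k\in\N\cup\{\infty,\omega\}$, and let $u\in BC(I\times\M)$. Then $u\in C^k(\mathring I\times\mathring\M)$ if and only if every point of $\mathring I\times\mathring\M$ is the center of a family \eqref{S1: family} such that, for some $r>0$,
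\begin{align}
\label{S1: regularity}
[(\lambda,\mu)\mapsto\ttl u]\in C^k(\B,BC(I\times\M)).
\end{align}
In that case \eqref{S1: regularity} holds for every family with $\eta=\chi$. If $\M$ is compact without boundary, it also holds for every family with $\eta=1$.
\end{theorem}

Both kinds of family occur in \cite{Shao}. The proof of the theorem there appeals to the construction of \cite[Section~3.1]{Shao} on the product $I\times\M$, which corresponds to $\eta=\chi$. The formula in \cite[Section~3.4]{Shao} has $\eta=1$. The two have to be distinguished, since the ``only if'' part is false on $\M=\R$ if one insists on $\eta=1$. Proposition~\ref{S4: global} gives the exact condition for that choice on every manifold. The applications in \cite{Shao} use only the ``if'' part and are not affected.

The ``if'' part follows by evaluation at the center, and we take this step from \cite{Shao}. The work lies in the converse. In \cite{Shao}, the Euclidean case is imported from \cite[Theorem~3.3]{EPS03}. It is carried over to $\M$ by an isomorphism of function spaces, which rests on estimates for covariant derivatives, interpolation and the open mapping theorem. That route also gives results in H\"older and Sobolev spaces, which Theorem~\ref{S1: Theorem} does not require and which we do not reprove.

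We replace both the Euclidean theorem and the transfer. Since \eqref{S1: family} is affine in $(\lambda,\mu)$, it turns a polynomial in $(t,x)$ into a polynomial in $(\lambda,\mu)$. This substitution increases neither the suprema of the derivatives nor the sum of the absolute values of the terms. The first bound settles $k\leq\infty$, and the second settles $k=\omega$. No difference quotients, Taylor remainders or Cauchy estimates have to be handled. On the manifold we apply a partition of unity \emph{after} translating, so that it need only be continuous and the metric plays no role.

The ingredients are classical. Differentiating a functional calculus by polynomial approximation is a device from operator theory; see Yu.L.~Daletskii and S.G.~Krein \cite{DK}, and E.A.~Nikitopoulos \cite{Nik} for a recent account. The analytic case uses the usual majorant argument for substitution into a power series \cite[Chapter~IX]{Dieu}. No novelty is claimed for the statement of Lemma~\ref{S3: main lemma}. It is a version of \cite[Theorem~3.3]{EPS03} for the supremum norm, and for finite $k$ an instance of the omega lemma \cite[Section~2.4]{AMR}. Neither result is used below.

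Section~2 recalls three facts from calculus. Section~3 contains the proof of Theorem~\ref{S1: Theorem}. Section~4, which is not needed for that proof, treats $\eta=1$ on arbitrary manifolds.

{\textbf{Assumptions on manifolds:}}
$\M$ is a metrizable $m$-dimensional manifold, possibly with boundary, and all charts belong to its $C^k$-structure. Its interior is $\mathring\M$. This covers all $C^k$-uniformly regular Riemannian manifolds.

{\textbf{Notations:}}
We put $\N=\{1,2,\ldots\}$, and $C^\omega$ means real analytic. The interior of $I$ is $\mathring I$. The open ball of radius $r$ about the origin is $\B$, and $Q_r:=(-r,r)^n$. For $a,z\in\R^n$ we write $az:=(a_1z_1,\ldots,a_nz_n)$. The symbol $\mathcal D$ indicates smooth functions with compact support.

\section{\bf Function Spaces and Polynomials}

Let $X$ be a Banach space. For a topological space $S$, the bounded continuous maps $S\to X$ form the Banach space $BC(S,X)$ under the supremum norm. We omit $X$ for real- or complex-valued functions. For $l\in\N$, the space $BC^l(Q_r,X)$ consists of the $C^l$-maps with finite norm $\max_{|\alpha|\leq l}\|\partial^\alpha f\|_\infty$. A map is analytic if near each point it is the sum of an absolutely convergent power series. Composition with a bounded linear map preserves each class $C^k$.

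We use the following textbook facts.
\begin{itemize}
\item[(F1)] The sum of a power series with coefficients in $X$ that converges absolutely on $Q_r$ is analytic on $Q_r$.
\item[(F2)] $BC^l(Q_r,X)$ is complete.
\item[(F3)] (Weierstrass) If $f$ is $C^l$ near $\bar Q_r$, then it is a limit in $BC^l(Q_r,X)$ of polynomials with coefficients in $X$.
\end{itemize}
For (F1) and (F2) see \cite[Chapters~VIII and IX]{Dieu}. E.~Landau's proof \cite{Lan} of the Weierstrass theorem gives (F3) as stated. Indeed, after scaling and cutting off, we may assume that $r<1/2$ and that $f$ is $C^l$ with compact support in $Q_{1/2}$. The kernels $L_j(y)=c_j\prod_i(1-y_i^2)_+^j$, normalized to have integral one, form an approximate identity. Each $L_j\ast f$ is a polynomial on $Q_{1/2}$, and $\partial^\alpha(L_j\ast f)=L_j\ast\partial^\alpha f\to\partial^\alpha f$ uniformly for $|\alpha|\leq l$.

\section{\bf Parameter-Dependent Diffeomorphisms}

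\subsection{\bf Definition and Local Form}
Given $(t_0,\p)\in\mathring I\times\mathring\M$, use a chart to identify a neighborhood $\U\subset\mathring\M$ of $\p$ with the unit ball of $\R^m$, so that $\p=0$. Take any
\begin{align*}
\xi\in\mathcal D(\mathring I,[0,1]),\hspace{1em}\chi\in\mathcal D(\U,[0,1])
\end{align*}
that equal $1$ near $t_0$ and $\p$, respectively, and extend them by zero. For small $z=(\lambda,\mu)\in\R^{1+m}$, define $\Theta_z$ by \eqref{S1: family}, reading the second entry as $x$ when $x\notin\U$.

These maps are diffeomorphisms of $I\times\M$, of class $C^k$ if $k\leq\infty$ and $C^\infty$ if $k=\omega$. To see this, first read \eqref{S1: family} on $\R^{1+m}$. For small $z$ it differs from the identity by a smooth map whose derivative has norm at most $1/2$. By the contraction principle and the inverse function theorem, it is a diffeomorphism. It is the identity for $t\notin\supp(\xi)$. For $x\notin\supp(\chi)$ it equals $\varrho\times\id$, where $\varrho=\id$ or $\varrho=\id+\lambda\xi$ is likewise a diffeomorphism of $\R$. Hence it maps $I\times\U$ onto itself, and $\varrho\times\id$ extends it to a diffeomorphism of $I\times\M$.

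Two properties can be read off from the formula.
\begin{itemize}
\item[(T1)] $\Theta_z=\id$ outside $K:=\supp(\xi)\times\supp(\eta)$.
\item[(T2)] Every point of $\mathring I\times\mathring\M$ is the origin of a chart in which, for small $y$ and $z$,
\begin{align*}
\Theta_z(y)=y+a(y)z,\hspace{1em}\text{with $a$ continuous and $[0,1]^{1+m}$-valued.}
\end{align*}
\end{itemize}
For (T2) at a point $(t_1,q)$, use $t-t_1$ together with $x-q$ if $q\in\U$, and otherwise together with any chart centered at $q$ that avoids $\supp(\chi)$. In both cases $a=(\xi\eta,\xi\chi,\ldots,\xi\chi)$.

\subsection{\bf Regularity in the Parameters}

\begin{lem}
\label{S3: main lemma}
Let $U\subset\R^n$ be an open neighborhood of $0$. Suppose that $a\in C(U,[0,1]^n)$ and $f\in C^k(U,X)$, where $k\in\N\cup\{\infty,\omega\}$. Then, for all sufficiently small $r>0$,
\begin{align*}
(Tf)(z):=[\,y\mapsto f(y+a(y)z)\,]
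\end{align*}
defines a $C^k$-map from $Q_r$ into $Y:=BC(Q_r,X)$.
\end{lem}

\begin{proof}
Let $\bar Q_{2r}\subset U$, and note that $y+a(y)z\in Q_{2r}$ for $y,z\in Q_r$. The linear operator $T$ sends a monomial $w\mapsto cw^\alpha$, with $c\in X$, to
\begin{align}
\label{S3: monomial}
c\,(y+az)^\alpha=\sum_{\beta\leq\alpha}\binom{\alpha}{\beta}\,c\,y^{\alpha-\beta}a^\beta\,z^\beta .
\end{align}
This is a polynomial in $z$ with coefficients in $Y$. For $z\in Q_r$, the $Y$-norms of its terms add up to at most $\|c\|(2r)^{|\alpha|}$.

(i) Let $k=\omega$. Take $r$ so small that $f(w)=\sum_\alpha c_\alpha w^\alpha$ on $Q_{2r}$, with $\sum_\alpha\|c_\alpha\|(2r)^{|\alpha|}<\infty$. Expand each term by \eqref{S3: monomial}. The resulting double series converges absolutely in $Y$ for $z\in Q_r$, and evaluation at each $y$ shows that its sum is $(Tf)(z)$. Collecting equal powers of $z$ and using (F1), we obtain $Tf\in C^\omega(Q_r,Y)$.

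(ii) Let $k\leq\infty$, and fix $l\in\N$ with $l\leq k$. If $P$ is a polynomial, then so is $TP$, by \eqref{S3: monomial}. Its derivatives can therefore be computed at each $y$ separately, which gives $\partial^\alpha(TP)=a^\alpha\,T(\partial^\alpha P)$. Thus
\begin{align*}
\|TP\|_{BC^l(Q_r,Y)}\leq\|P\|_{BC^l(Q_{2r},X)}.
\end{align*}
By (F3) there are polynomials $P_j\to f$ in $BC^l(Q_{2r},X)$. Then $(TP_j)$ is a Cauchy sequence in $BC^l(Q_r,Y)$, and it converges uniformly to $Tf$. By (F2), $Tf\in BC^l(Q_r,Y)$. As $r$ does not depend on $l$, this includes $k=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{S1: Theorem}]
(i) Suppose that \eqref{S1: regularity} holds for a family centered at $(t_0,\p)$. Evaluation at $(t_0,\p)$ is a bounded linear functional on $BC(I\times\M)$. Hence
\begin{align*}
(\lambda,\mu)\mapsto(\ttl u)(t_0,\p)=u(t_0+\lambda,\mu)
\end{align*}
is $C^k$ near $0$. This says that $u$ is $C^k$ near $(t_0,\p)$.

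(ii) Suppose that $u\in C^k(\mathring I\times\mathring\M)$. Take any family with $\eta=\chi$, or any family at all if $\M$ is compact without boundary. Then $K$ is a compact subset of $\mathring I\times\mathring\M$. Call an open set $S\subset I\times\M$ \emph{good} if $z\mapsto(\tz u)|_S\in BC(S)$ is $C^k$ near $z=0$.

The complement of $K$ is good by (T1). Every point of $K$ has a good neighborhood by (T2) and Lemma~\ref{S3: main lemma}. So finitely many good sets $S_j$ cover $I\times\M$. For a continuous partition of unity $(\pi_j)$ subordinate to them,
\begin{align}
\label{S3: gluing}
\tz u=\sum_j\pi_j\cdot(\tz u)|_{S_j}.
\end{align}
Multiplication by $\pi_j$, followed by extension by zero, is a bounded linear map from $BC(S_j)$ to $BC(I\times\M)$. Therefore each summand is $C^k$ near $z=0$, and \eqref{S1: regularity} follows.
\end{proof}

\begin{rmk}
(a) The conventions of \cite{Shao} allow $I$ to be a single point, with $\mathring I:=I$. For this time-independent case, delete $t$ and $\lambda$ above, and put $\xi=1$ and $K=\supp(\chi)$.

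(b) Let $\M$ be a smooth Riemannian manifold, analytic if $k=\omega$. As in \cite{Shao}, let $\ttl$ act on tensor fields by translating their components in the chart $\U$. Theorem~\ref{S1: Theorem} then holds for tensor fields with the same proof. One applies Lemma~\ref{S3: main lemma} to the array of components, whose Euclidean norm is equivalent to the bundle norm on any compact subset of a chart.
\end{rmk}

\section{\bf Time Translation without a Spatial Cut-off}

If $\eta=1$, time is shifted over all of $\M$ at once. Condition \eqref{S1: regularity} then also detects whether the regularity in time is uniform in space.

\begin{prop}
\label{S4: global}
Let $k$, $\M$ and $u$ be as in Theorem~\ref{S1: Theorem}. The following are equivalent.
\begin{itemize}
\item[(a)] Every point of $\mathring I\times\mathring\M$ is the center of a family with $\eta=1$ that satisfies \eqref{S1: regularity} for some $r>0$.
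\item[(b)] $u\in C^k(\mathring I\times\mathring\M)$ and $[t\mapsto u(t,\cdot)]\in C^k(\mathring I,BC(\M))$.
\item[(c)] Every family with $\eta=1$ satisfies \eqref{S1: regularity} for some $r>0$.
\end{itemize}
\end{prop}

\begin{proof}
Assume (a). The first half of (b) follows from Theorem~\ref{S1: Theorem}. The second half holds because restriction to $t=t_0$ is a bounded linear map into $BC(\M)$ which sends $\Theta^\ast_{\lambda,0}u$ to $u(t_0+\lambda,\cdot)$.

Assume (b), and put $\M':=\M\setminus\supp(\chi)$. As before, the complement of $K=\supp(\xi)\times\M$ is good, and finitely many good sets cover $\supp(\xi)\times\supp(\chi)$. On $I\times\M'$ we have $\Theta_{\lambda,\mu}(t,x)=(t+\xi(t)\lambda,x)$. Given $t_1\in\supp(\xi)$, apply Lemma~\ref{S3: main lemma} with
\begin{align*}
n=1,\hspace{1em}X=BC(\M'),\hspace{1em}f(s)=u(t_1+s,\cdot)|_{\M'},\hspace{1em}a(s)=\xi(t_1+s).
\end{align*}
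Since $BC(J,BC(\M'))$ embeds isometrically in $BC(J\times\M')$, the set $J\times\M'$ is good for some open interval $J$ containing $t_1$. Finitely many such intervals cover $\supp(\xi)$. So $I\times\M$ has a finite cover by good sets, and \eqref{S3: gluing} gives (c).

Finally, (c) plainly implies (a).
\end{proof}

\begin{remark}
The second condition in (b) cannot be dropped. The line $\M=\R$ is $C^\omega$-uniformly regular, and $u(t,x)=\sin(tx)$ is bounded and analytic. But $\partial_tu(t,x)=x\cos(tx)$ is unbounded in $x$ for every $t$, so $t\mapsto u(t,\cdot)\in BC(\R)$ is nowhere differentiable. By the first step of the last proof, no family with $\eta=1$ satisfies \eqref{S1: regularity}, even for $k=1$. Thus Theorem~\ref{S1: Theorem} requires the spatial cut-off in the time translation as soon as non-compact manifolds are admitted.
\end{remark}

\end{document}
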